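\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\DSpec}{DSpec}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\join}[1]{\langle #1\rangle}

\begin{document}

\title[Recognizing diminimal trees]{Recognizing diminimal trees is as hard as solving polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real symmetric matrix whose underlying graph is a tree of diameter $d$ has at least $d+1$ distinct eigenvalues, and the tree is called diminimal when some matrix attains this bound. We prove that recognizing diminimal trees is complete for the existential theory of the reals, and hence NP-hard, even for trees of maximum degree four. The proof converts any system of integer polynomial equations and strict inequalities into a tree whose spectra with $d+1$ distinct values encode the solutions. It follows that some diminimal trees cannot attain the bound with integer eigenvalues, and that minimizing the number of distinct eigenvalues over matrices with integral spectrum is equivalent to Hilbert's tenth problem over the rationals.
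\end{abstract}

\maketitle

\section{Introduction}

The inverse eigenvalue problem for a graph asks which spectra are compatible with a prescribed pattern of zeros in a symmetric matrix. Given a graph $G$ on $n$ vertices, let $\cS(G)$ be the set of real symmetric $n\times n$ matrices $M=(m_{uv})$ such that, for $u\neq v$, the entry $m_{uv}$ is nonzero exactly when $uv$ is an edge. We write $\DSpec(M)$ for the set of distinct eigenvalues of $M$.

For trees, one may hope that questions about $\cS(T)$ have combinatorial answers, and many do; see the book of Johnson and Saiago~\cite{JSbook}. For instance, the largest multiplicity of an eigenvalue of a matrix in $\cS(T)$ is the path cover number of $T$~\cite{JLD}, which is easy to compute. This paper is about the companion parameter
\[
q(T)=\min\{|\DSpec(M)|\colon M\in\cS(T)\}.
\]
Let $\diam(T)$ be the number of edges on a longest path of $T$. Leal-Duarte and Johnson~\cite{LDJ} proved that every tree satisfies
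\begin{equation}\label{eq:LB}
q(T)\geq \diam(T)+1,
\end{equation}
and $T$ is \emph{diminimal} if equality holds.

Barioli and Fallat~\cite{BF} found a tree that is not diminimal, and the problem of characterizing diminimal trees has been open since then. All trees of diameter at most five are diminimal~\cite{JS}, and so are the \emph{linear} trees, in which the vertices of degree at least three lie on one path~\cite{JW}. Allem, Braga, Hoppen, Oliveira, Sibemberg and Trevisan~\cite{ABHOST} constructed, for every diameter, families of diminimal trees that are closed under diameter-preserving duplication of branches. Allem, Hoppen and Sibemberg~\cite{AHS} determined which of the twelve families generated by such duplications in diameter six consist of diminimal trees. Our first result shows why a general characterization has not been found.

Recall that $\ER$ is the class of problems that reduce in polynomial time to the existential theory of the reals. Deciding whether a system of integer polynomial equations has a real solution is complete for this class, and $\mathrm{NP}\subseteq\ER$; see~\cite{SCM}.

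\begin{theorem}\label{thm:hard}
Deciding whether a tree is diminimal is $\ER$-complete, even for trees of maximum degree four. In particular, computing $q(T)$ is NP-hard for these trees.
\end{theorem}

Thus, unless $\mathrm{NP}=\ER$, diminimal trees cannot be characterized by the existence of any combinatorial structure of polynomial size that can be checked in polynomial time.

Our second result concerns the parameter $q_{int}(T)$, defined like $q(T)$ but with the minimum taken over matrices whose eigenvalues are all integers. The authors of~\cite{ABHOST} proved that $q_{int}(T)=q(T)$ for the trees in their families, and asked how the two parameters are related in general. Hilbert's tenth problem over $\Q$ is the problem of deciding whether an integer polynomial in several variables has a rational zero.

\begin{theorem}\label{thm:int}
The following hold.
\begin{enumerate}
\item[(a)] For every real algebraic number $\alpha$ there is a diminimal tree $T$ such that, whenever $M\in\cS(T)$ has $q(T)$ distinct eigenvalues, these eigenvalues generate a field containing $\alpha$. If $\alpha\notin\Q$, then $q_{int}(T)>q(T)$.
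\item[(b)] Computing $q_{int}$ for trees is Turing equivalent to Hilbert's tenth problem over $\Q$. So is deciding whether a diminimal tree satisfies $q_{int}(T)=q(T)$.
\end{enumerate}
\end{theorem}

A recent preprint~\cite{H10} gives a negative solution to Hilbert's tenth problem over $\Q$. Combined with that result, which our proofs do not use, part (b) says that no algorithm computes $q_{int}$ for trees.

Both theorems come from a universality theorem in the spirit of Mn\"ev's theorem on point configurations~\cite{Mnev}. For a tree $T$ of diameter $d$, let $\cR(T)\subseteq\R^{d+1}$ be the set of increasing sequences of $d+1$ numbers that form $\DSpec(M)$ for some $M\in\cS(T)$. So $T$ is diminimal if and only if $\cR(T)\ne\emptyset$. Two subsets of Euclidean spaces are \emph{rationally equivalent} if there are mutually inverse bijections between them given by quotients of integer polynomials, with denominators that do not vanish on the respective sets. Such bijections are homeomorphisms and preserve the field generated by the coordinates of a point.

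\begin{theorem}\label{thm:main}
Let $X\subseteq\R^m$ be given by finitely many equations $f=0$ and strict inequalities $f>0$, where each $f$ is an integer polynomial. One can construct, in polynomial time, a tree $T$ of maximum degree four and an integer $s$ such that $\cR(T)$ is rationally equivalent to $X\times\R\times(0,\infty)^s$.
\end{theorem}

The closest earlier results concern a tree together with a prescribed list of eigenvalue multiplicities. Barioli and Fallat~\cite{BF} showed that such a list may force a linear relation between eigenvalues. Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and \v{S}migoc~\cite{FHL} found lists that force certain nonlinear relations, and even a list that determines the spectrum up to shifting and scaling. In Theorem~\ref{thm:main} the relations are arbitrary, and no multiplicities are prescribed. The shape of the tree must therefore determine both the relations and the eigenvalues to which they apply. The second task is the main difficulty. We handle it with an operation on trees that forces a chosen branch to use a chosen block of consecutive eigenvalues.

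The paper is organized as follows. Section~\ref{sec:poles} describes the spectrum through rational functions attached to the vertices. Section~\ref{sec:tests} introduces \emph{tests}, which are rooted trees that impose conditions on blocks of consecutive eigenvalues. Our two technical results are stated in Section~\ref{sec:technical} and proved in Section~\ref{sec:proof_technical}. Section~\ref{sec:proof_main} deduces the three theorems above, and Section~\ref{sec:example} gives an example.

\section{Zeros and poles in rooted trees}\label{sec:poles}

Let $T$ be a tree with root $r$. For a vertex $v$, let $T_v$ be the subtree formed by $v$ and its descendants, rooted at $v$. The \emph{height} of $v$, or of $T_v$, is the largest distance $h(v)$ from $v$ to a vertex of $T_v$. Given rooted trees $U_1,\dots,U_j$, we write $\join{U_1,\dots,U_j}$ for the tree obtained by joining a new root to the roots of disjoint copies of them. Let $L_k$ be the path on $k$ vertices rooted at an end, which has height $k-1$. The path $L_0$ is empty and is ignored inside brackets, so that $L_k=\join{L_{k-1}}$ for all $k\geq1$.

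For $M\in\cS(T)$, define rational functions from the leaves to the root by
\begin{equation}\label{eq:rec}
g_v(z)=z-m_{vv}-\sum_{u\text{ child of }v}\frac{m_{uv}^2}{g_u(z)}.
\end{equation}
We call $g_r$ the \emph{root function} of $M$, so $g_v$ is the root function of the principal submatrix $M[T_v]$. This is the recursion behind the eigenvalue location algorithm of Jacobs and Trevisan~\cite{JT}, with $z$ kept as an indeterminate. The $g_v$ are the pivots in a Gaussian elimination of $zI-M$, and hence
\begin{equation}\label{eq:det}
\det(zI-M)=\prod_v g_v(z).
\end{equation}
The facts in this section are essentially classical, see~\cite{Hochstadt,Duarte}. We prove them in the form that we need.

A rational function $g$ is \emph{interlacing} if
\[
g(z)=\frac{\prod_{x\in Z}(z-x)}{\prod_{x\in P}(z-x)},
\]
where $Z,P\subset\R$ are disjoint, $|Z|=|P|+1$, and there is an element of $P$ between any two elements of $Z$. Partial fractions then give
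\begin{equation}\label{eq:pf}
g(z)=z-a-\sum_{x\in P}\frac{\nu_g(x)}{z-x},
\qquad
\frac1{g(z)}=\sum_{x\in Z}\frac{\mu_g(x)}{z-x},
\end{equation}
where $a\in\R$, the numbers $\nu_g(x)$ and $\mu_g(x)$ are positive, and $\sum_x\mu_g(x)=1$. Conversely, either expansion with these properties implies that $g$ is interlacing, because its right-hand side is strictly monotone on every interval without poles. We extend $\mu_g$ and $\nu_g$ by zero to functions on $\R$.

When $g=g_v$, we write $Z_v$, $P_v$, $\mu_v$ and $\nu_v$, and we call the elements of $Z_v$ and $P_v$ the \emph{zeros} and \emph{poles} of $v$. A pole of $v$ is \emph{shared} if it is a zero of at least two children of $v$. The \emph{shared poles of $M$} are the shared poles of all the vertices.

\begin{lemma}\label{lem:basic}
Let $M\in\cS(T)$. Every $g_v$ is interlacing, and the following hold.
\begin{enumerate}
\item[(a)] $\nu_v=\sum_u m_{uv}^2\mu_u$ and $P_v=\bigcup_u Z_u$, where $u$ ranges over the children of $v$.
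\item[(b)] $|Z_v|\geq h(v)+1$, with equality if $T_v$ is a path rooted at an end.
\item[(c)] All poles of vertices of $T_v$ lie strictly between $\min Z_v$ and $\max Z_v$.
\item[(d)] $\DSpec(M)$ consists of the zeros of the root and the shared poles of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (a) follow from~\eqref{eq:rec} and~\eqref{eq:pf} by induction on the height. Parts (b) and (c) follow from (a) and interlacing, again by induction. For (d), let $n_v(x)$ be the number of children of $v$ having $x$ as a zero. By~\eqref{eq:det} and (a), the multiplicity of $x$ as an eigenvalue is
\[
\sum_v\bigl(\mathbf 1_{Z_v}(x)-\mathbf 1_{P_v}(x)\bigr)
=\mathbf 1_{Z_r}(x)+\sum_v\max\{n_v(x)-1,0\}.\qedhere
\]
\end{proof}

The next lemma is used both to analyze matrices and to construct them.

\begin{lemma}\label{lem:glue}
Let $T=\join{U_1,\dots,U_j,L_\ell}$, where $j,\ell\geq0$. Let $M_i\in\cS(U_i)$ have root function $g_i$, and let $g$ be interlacing. There is $M\in\cS(T)$ with root function $g$ and with $M[U_i]=M_i$ for all $i$ if and only if, for some $w_1,\dots,w_j>0$, the \emph{remainder}
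\[
\nu_g-\sum_{i=1}^j w_i\mu_{g_i}
\]
is nonnegative and is positive at exactly $\ell$ points.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:basic}(a) and (b). We prove sufficiency by induction on $\ell$. Give the root the diagonal entry $a$ from~\eqref{eq:pf}, and give the edge leading to $U_i$ the entry $\sqrt{w_i}$. If $\ell=0$, we are done. Otherwise the remainder equals $w\mu_{\tilde g}$, where $w>0$ and $\tilde g$ is interlacing with $\ell$ zeros and $\ell-1$ poles. By induction, $\tilde g$ is the root function of a matrix on $L_\ell=\join{L_{\ell-1}}$. Use this matrix and give the last edge the entry $\sqrt w$.
\end{proof}

\section{Windows and tests}\label{sec:tests}

A \emph{window of radius $k$} is an increasing sequence $t=(t_0,\dots,t_{2k})$ of real numbers, which we also regard as a set. Its \emph{even points} are $t_0,t_2,\dots,t_{2k}$, and the others are its \emph{odd points}. Its \emph{gaps}, counted from the left and from the right, are
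\[
a_i=t_i-t_{i-1},\qquad b_i=t_{2k+1-i}-t_{2k-i}\qquad(1\leq i\leq 2k).
\]
Let $g_t$ be the interlacing function whose zeros are the even points and whose poles are the odd points, and write $\mu_t=\mu_{g_t}$ and $\nu_t=\nu_{g_t}$. For $k\geq1$, put
\[
t'=(t_1,\dots,t_{2k-1}),\qquad p_t(x)=(x-t_0)(t_{2k}-x).
\]
Then $g_t=-p_t/g_{t'}$, and comparing residues gives
\begin{equation}\label{eq:nu}
\nu_t=p_t\,\mu_{t'}.
\end{equation}
The function $p_t$ is strictly concave, and
\begin{equation}\label{eq:ends}
p_t(t_{2k-1})-p_t(t_1)=(t_{2k-1}-t_1)(b_1-a_1).
\end{equation}
Consequently, for $k\geq2$,
\begin{equation}\label{eq:min}
\parbox{0.8\textwidth}{the minimum of $p_t$ over the odd points is attained exactly at $t_1$ and $t_{2k-1}$ if $a_1=b_1$, and at only one point otherwise.}
\end{equation}

\begin{defn}
A \emph{test} of height $k\geq1$ is a rooted tree $U$ of height $k$ whose root has at least two children of height $k-1$. It \emph{accepts} a window $t$ of radius $k$ if some $M\in\cS(U)$ has root function $g_t$ and has all its shared poles in $t$. Such a matrix is a \emph{witness} for $t$.
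\end{defn}

By Lemma~\ref{lem:basic}(d), all eigenvalues of a witness lie in $t$. Even and odd points alternate in their roles at the root, as they do in the strong realizations of~\cite{ABHOST}.

Replacing $M$ by $\alpha M+\beta I$, with $\alpha\neq0$, applies $x\mapsto\alpha x+\beta$ to all zeros and poles. So acceptance depends only on the sequence of gaps, and is unchanged if this sequence is reversed or multiplied by a positive number. We refer to the case $\alpha=-1$ as \emph{reflection}; it exchanges $a_i$ and $b_i$.

\begin{lemma}\label{lem:rigid}
Let $M\in\cS(T)$ have all its shared poles in a finite set $\Lambda$, and suppose that $T_v$ is a test of height $k$.
\begin{enumerate}
\item[(a)] If $|Z_v|=k+1$, then $P_v\subseteq\Lambda$.
\item[(b)] Let $t$ be a window of $2k+1$ consecutive elements of $\Lambda$. If every zero of $v$ is an even point of $t$, then $M[T_v]$ is a witness for $t$.
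\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the vertex $v$ has $k$ poles and has two children with at least $k$ zeros each, so every pole is shared. In (b), Lemma~\ref{lem:basic}(b) shows that all $k+1$ even points are zeros of $v$. By (a) and interlacing, its poles are the odd points. By Lemma~\ref{lem:basic}(c), the shared poles of $M[T_v]$ lie in $\Lambda\cap(t_0,t_{2k})\subseteq t$.
\end{proof}

Define the tests
\[
V_k=\join{L_k,L_k}\quad(k\geq1),\qquad
E_k=\join{V_{k-1},V_{k-1},L_{k-2}}\quad(k\geq2).
\]
Both have height $k$.

\begin{lemma}\label{lem:tests}
Let $t$ be a window of radius $k\geq1$.
\begin{enumerate}
\item[(a)] $V_k$ accepts $t$.
\item[(b)] If $U_1,\dots,U_j$ are tests of height $k-1$, where $j\geq1$, then the test $\join{U_1,\dots,U_j,L_k}$ accepts $t$ if and only if every $U_i$ accepts $t'$.
\item[(c)] For $k\geq2$, the test $E_k$ accepts $t$ if and only if $a_1=b_1$.
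\end{enumerate}
\end{lemma}

\begin{proof}
For small $w>0$, the function $\nu_t-w\mu_{t'}=(p_t-w)\mu_{t'}$ is positive at all $k$ odd points. Lemma~\ref{lem:glue} thus gives (a), where we use a matrix with root function $g_{t'}$ on the first path. It also gives sufficiency in (b), where we use witnesses for $t'$ on the $U_i$. Necessity in (b) follows from Lemma~\ref{lem:rigid}(b), as the zeros of the root of $U_i$ are among the even points of $t'$.

For the same reason, both copies of $V_{k-1}$ have root function $g_{t'}$ in any witness on $E_k$. By (a) and Lemma~\ref{lem:glue}, $E_k$ accepts $t$ if and only if, for some $w>0$, the function $p_t-w$ is nonnegative on the odd points and vanishes at exactly two of them. Now (c) follows from~\eqref{eq:min}.
\end{proof}

For $k=2$, the relation in (c) is the one found by Barioli and Fallat~\cite{BF}. Similar trace relations are used in~\cite{ABHOST}.

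If $U$ is a test of height $k$, put $U^+=\join{U,L_{k+1}}$. We call repeated use of this operation \emph{padding}. By (b), a padded copy of $U$ accepts a window exactly when $U$ accepts its central $2k+1$ points.

The following lemma connects tests with diminimal trees.

\begin{lemma}\label{lem:top}
Let $T$ be a test of height $k$ whose root has at least three children of height $k-1$. Then $\diam(T)=2k$, and $\cR(T)$ is the set of windows accepted by $T$.
\end{lemma}

\begin{proof}
The diameter is clearly $2k$. Accepted windows lie in $\cR(T)$ by~\eqref{eq:LB}. Conversely, let $\DSpec(M)=t$ have $2k+1$ elements. Suppose that the root has $\sigma$ shared poles and $\tau$ other poles, and hence $\sigma+\tau+1$ zeros. Lemma~\ref{lem:basic}(d) gives $2\sigma+\tau\leq2k$. Counting the zeros of three children of height $k-1$ gives $3k\leq3\sigma+\tau$. Therefore $\tau=0$ and $\sigma=k$. So the zeros and poles of the root make up $t$, the root function is $g_t$, and $M$ is a witness by Lemma~\ref{lem:basic}(d).
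\end{proof}

\begin{example}
The proof of Lemma~\ref{lem:tests}(c) shows that $\join{V_1,V_1,L_1}$ accepts a window if and only if $a_1\neq b_1$. Hence $\join{E_2,\join{V_1,V_1,L_1},L_3}$ accepts no window. This tree of diameter six is not diminimal, in agreement with the classification in~\cite{AHS}.
\end{example}

\section{Shifts and a nonlinear test}\label{sec:technical}

Lemma~\ref{lem:tests}(b) lets us impose many conditions at once, but only on windows with a common center. We now introduce an operation that moves the center. For a window $t$ of radius $k\geq4$, let
\[
t^{\mathrm L}=(t_2,\dots,t_{2k-4}),\qquad t^{\mathrm R}=(t_4,\dots,t_{2k-2}).
\]
These windows have radius $k-3$ and are centered at $t_{k-1}$ and $t_{k+1}$, respectively. For a test $U$ of height $k-3$ and $e\in\{1,2,3\}$, define
\[
B(U)=\join{V_{k-3}^+,\,U,\,L_{k-2}},\qquad
F_e(U)=\join{V_{k-1},\,B(U),\,L_{k-e}}.
\]
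The tree $B(U)$ has height $k-1$, so $F_e(U)$ is a test of height $k$.

\begin{theorem}\label{thm:shift}
Let $t$ be a window of radius $k\geq4$ and let $U$ be a test of height $k-3$.
\begin{enumerate}
\item[(1)] If $a_1=b_1$, then $F_1(U)$ accepts $t$ if and only if $U$ accepts $t^{\mathrm L}$ or $t^{\mathrm R}$.
\item[(2)] If $a_1+a_3<b_1$, $a_2\leq b_2$ and $a_1\leq b_3$, then $F_2(U)$ accepts $t$ if and only if $U$ accepts $t^{\mathrm R}$.
\item[(3)] $F_3(U)$ accepts $t$ if and only if either $b_1=a_1+a_3$ and $U$ accepts $t^{\mathrm R}$, or $a_1=b_1+b_3$ and $U$ accepts $t^{\mathrm L}$.
\end{enumerate}
\end{theorem}

The idea is that the length of the path $L_{k-e}$ forces one pole of the root of $B(U)$ to lie outside $t$. That pole is the first or the last one, and it cannot be shared. The branch $U$ is then left with exactly as many zeros as it needs.

Part (3) also provides addition of gaps. For a nonlinear relation, we use the trees
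\[
J=\join{E_2,L_2},\qquad N=\join{J,J,L_2}.
\]
The tree $N$ is a test of height four with $23$ vertices.

\begin{theorem}\label{thm:nonlinear}
Let $\xi,\eta>0$. The test $N$ accepts a window with gaps
\[
(136\,\xi,\ 1,\ 17,\ 16,\ 16,\ 16,\ 3,\ 67\,\eta)
\]
if and only if $\eta=\xi/(1+\xi)$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:shift} and~\ref{thm:nonlinear}}\label{sec:proof_technical}

We begin with a lemma that applies to both constructions. Consider a witness for a window $t$ of radius $k$, either on $F_e(U)$ or on $N$, where $k=4$ in the latter case. In the first case, let $v$ be the root of $B(U)$ and let $v'$ be the root of its branch $V_{k-3}^+$. In the second, let $v$ be the root of either copy of $J$ and let $v'$ be the root of its branch $E_2$. In both cases:
\begin{itemize}
\item $v$ is a child of the root and has height $k-1$;
\item $v'$ is a child of $v$, and is the root of a test of height $k-2$;
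\item another child of $v$ is the root of a path $L_{k-2}$;
\item some child $v''$ of $v'$ is the root of a test of height $k-3$.
\end{itemize}
By Lemma~\ref{lem:basic}(a) and (b), the zeros of $v$ are all the odd points of $t$, and $Z_{v'}=P_v$ and $Z_{v''}=P_{v'}$. Write
\[
P_v=\{y_1<\dots<y_{k-1}\},\qquad t_{2i-1}<y_i<t_{2i+1}.
\]
Call $y_i$ \emph{exceptional} if $y_i\neq t_{2i}$, that is, if $y_i\notin t$. An exceptional pole is not shared, so $v'$ is the only child of $v$ that has it as a zero.

\begin{lemma}\label{lem:exceptional}
In this situation the following hold.
\begin{enumerate}
\item[(a)] At most one pole of $v$ is exceptional, and it can only be $y_1$ or $y_{k-1}$. If there is none, then $P_{v'}=\{t_3,t_5,\dots,t_{2k-3}\}$.
\item[(b)] If $y_1$ is exceptional, then either
\[
P_{v'}=\{t_3,t_5,\dots,t_{2k-3}\}\quad\text{and}\quad y_1-t_1<b_2,
\]
or $y_1<t_2$ and $P_{v'}$ is obtained from this set by replacing $t_3$ with $t_2$.
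\end{enumerate}
\end{lemma}

\begin{proof}
The $k-2$ zeros of the root of $L_{k-2}$ are shared poles of $v$, so at most one pole is exceptional. By Lemma~\ref{lem:rigid}(a), both $P_{v'}$ and $P_{v''}$ lie in $t$. Since $P_{v''}$ interlaces $Z_{v''}=P_{v'}$, the set $P_{v'}$ contains no two consecutive points of $t$.

Let $x_j$ be the pole of $v'$ between $y_j$ and $y_{j+1}$. If neither of these is exceptional, then $x_j=t_{2j+1}$. If $y_i$ is exceptional and $1<i<k-1$, then $x_{i-1}$ and $x_i$ are nonconsecutive points among $t_{2i-1},t_{2i},t_{2i+1}$, so again $x_j=t_{2j+1}$ for all $j$. If $y_1$ is exceptional, then either $x_1=t_3$, or $y_1<x_1=t_2$.

It remains to examine the case in which $y_i$ is exceptional and $x_j=t_{2j+1}$ for all $j$. Here $g_v=-p_{t'}/g_{v'}$, so
\[
\nu_v-m_{vv'}^2\mu_{v'}=(p_{t'}-m_{vv'}^2)\,\mu_{v'}.
\]
The left-hand side vanishes at $y_i$ and is positive at the other poles of $v$, which are shared. Thus $y_i$ is the unique minimizer on $P_v$ of the strictly concave function $p_{t'}$, and $i\in\{1,k-1\}$. If $i=1$, the inequality $p_{t'}(y_1)<p_{t'}(t_{2k-2})$ says that $y_1-t_1<t_{2k-1}-t_{2k-2}=b_2$.
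\end{proof}

Next we describe the effect of an exceptional pole at the root. For $y\in(t_1,t_3)$ and $w>0$, put
\[
\phi_y(x)=\frac{x-y}{x-t_2},\qquad \rho(x)=p_t(x)-w\phi_y(x)=-\frac{f(x)}{x-t_2},
\]
where
\begin{equation}\label{eq:f}
f(x)=(x-t_0)(x-t_2)(x-t_{2k})+w(x-y).
\end{equation}
The function $\phi_y$ is positive at the odd points. If $y_1$ is exceptional, then $g_v=g_{t'}/\phi_{y_1}$, so that
\begin{equation}\label{eq:muv}
\mu_v=\phi_{y_1}\mu_{t'}.
\end{equation}

\begin{lemma}\label{lem:cubic}
If $\rho$ is nonnegative on the odd points, then $f$ has real roots $r_1,r_2,r_3$ with
\[
t_0<r_1\leq t_1\leq r_2\leq t_3,\qquad t_{2k-1}\leq r_3,\qquad r_1+r_2+r_3=t_0+t_2+t_{2k}.
\]
In particular, the only odd points at which $\rho$ can vanish are $t_1$, $t_3$ and $t_{2k-1}$.
\end{lemma}

\begin{proof}
The cubic $f$ is monic and $f(t_1)\geq0\geq f(t_3)$, so it has real roots $r_1\leq t_1\leq r_2\leq t_3\leq r_3$. (If one of the two inequalities is an equality, apply this to $f(x)-\varepsilon(x-t_2)$ and let $\varepsilon\downarrow0$.) By~\eqref{eq:f}, $f$ is negative on $(-\infty,t_0]$, so $r_1>t_0$. Since $f(t_{2k-1})\leq0$, we have $r_3\geq t_{2k-1}$. The sum of the roots is read from~\eqref{eq:f}.
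\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We treat the three parts together, assuming the hypotheses of part $(e)$.

\vspace{5pt}
\noindent\emph{Necessity.} Take a witness for $t$ on $F_e(U)$. By Lemma~\ref{lem:rigid}(b), the branch $V_{k-1}$ has root function $g_{t'}$. By Lemma~\ref{lem:glue}, there are $w_1,w_2>0$ such that
\begin{equation}\label{eq:rem}
\nu_t-w_1\mu_{t'}-w_2\mu_v
\end{equation}
is nonnegative and vanishes at exactly $e$ odd points. Put $w=w_1+w_2$.

If $v$ has no exceptional pole, then~\eqref{eq:rem} equals $(p_t-w)\mu_{t'}$. By~\eqref{eq:min}, either $e=1$ and $a_1\neq b_1$, or $e=2$ and $a_1=b_1$. Both contradict the hypotheses. So $y_1$ or $y_{k-1}$ is exceptional.

Suppose that $y_1$ is exceptional. The zeros of the root of $U$ then lie among $t_4,t_6,\dots,t_{2k-2}$, so $U$ accepts $t^{\mathrm R}$ by Lemma~\ref{lem:rigid}(b). By~\eqref{eq:nu} and~\eqref{eq:muv}, the function~\eqref{eq:rem} equals $\rho\,\mu_{t'}$ with
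\begin{equation}\label{eq:y}
y=\frac{w_1t_2+w_2y_1}{w}.
\end{equation}
If $e=3$, then Lemma~\ref{lem:cubic} gives $t_1+t_3+t_{2k-1}=t_0+t_2+t_{2k}$, that is, $b_1=a_1+a_3$. By reflection, if $y_{k-1}$ is exceptional, then $U$ accepts $t^{\mathrm L}$, and $a_1=b_1+b_3$ when $e=3$. This proves necessity in (1) and (3).

For (2), we must show that $y_{k-1}$ is not exceptional. After a reflection, this amounts to showing that $y_1$ is not exceptional when
\[
e=2,\qquad b_1<a_1,\qquad b_2\leq a_2,\qquad b_1\leq a_3.
\]
Suppose that it is. Since $b_2\leq a_2$, both alternatives of Lemma~\ref{lem:exceptional}(b) give $y_1<t_2$. Hence $y<t_2$ and $\phi_y(t_1)<1<\phi_y(t_{2k-1})$. Also $p_t(t_1)>p_t(t_{2k-1})$ by~\eqref{eq:ends}. It follows that $\rho(t_1)>\rho(t_{2k-1})\geq0$. By Lemma~\ref{lem:cubic}, $\rho$ must vanish at $t_3$ and $t_{2k-1}$. The third root of $f$ is then $t_0+b_1-a_3\leq t_0$, contradicting the same lemma.

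\vspace{5pt}
\noindent\emph{Sufficiency.} Using a reflection in (1) and (3) if needed, we may assume that $U$ accepts $t^{\mathrm R}$, and that $b_1=a_1+a_3$ if $e=3$. We first find $y\in(t_1,t_2)$ and $w>0$ such that $\rho$ is nonnegative on the odd points and vanishes at exactly $e$ of them.

If $e=1$, take $y$ slightly smaller than $t_2$. Then $\phi_y$ is close to $1$ on the odd points, and $\phi_y(t_1)<1<\phi_y(t_{2k-1})$. By~\eqref{eq:min}, the minimum of $p_t/\phi_y$ over the odd points is attained only at $t_{2k-1}$. Let $w$ be this minimum.

If $e\in\{2,3\}$, let $r_3=t_{2k}-a_1-a_3$. Then $r_3\geq t_{2k-1}$, with equality exactly when $e=3$. The polynomial
\[
(x-t_1)(x-t_3)(x-r_3)-(x-t_0)(x-t_2)(x-t_{2k})
\]
has degree at most one, is negative at $t_1$ and is positive at $t_2$. So it equals $w(x-y)$ with $w>0$ and $y\in(t_1,t_2)$. Now $f(x)=(x-t_1)(x-t_3)(x-r_3)$, and $\rho$ has the required properties.

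Choose $y_1\in(t_1,y)$ with $y_1-t_1<b_2$, and consider the window
\[
s=(y_1,t_3,t_4,\dots,t_{2k-2})
\]
of radius $k-2$. The interlacing function $g=g_{t'}/\phi_{y_1}$ equals $-p_{t'}/g_s$, so $\nu_g=p_{t'}\mu_s$. By Lemma~\ref{lem:tests}, there is a witness for $s$ on $V_{k-3}^+$. Its shared poles differ from $y_1$ by Lemma~\ref{lem:basic}(c), so they lie in $t$. Take also a witness for $t^{\mathrm R}$ on $U$. Since $y_1-t_1<b_2$, the function $p_{t'}$ is larger at $t_4,t_6,\dots,t_{2k-2}$ than at $y_1$. Hence, for small $\varepsilon>0$, the function
\[
\nu_g-p_{t'}(y_1)\mu_s-\varepsilon\mu_{t^{\mathrm R}}
\]
is positive at these $k-2$ points and zero elsewhere. Lemma~\ref{lem:glue} gives a matrix on $B(U)$ with root function $g$. The pole $y_1$ of its root is not shared, so all its shared poles lie in $t$.

Finally, since $y_1<y<t_2$, there are $w_1,w_2>0$ with sum $w$ that satisfy~\eqref{eq:y}. Then $\nu_t-w_1\mu_{t'}-w_2\mu_g=\rho\,\mu_{t'}$. Apply Lemma~\ref{lem:glue} to a witness for $t'$ on $V_{k-1}$ and to the matrix just built on $B(U)$. The result is a witness for $t$ on $F_e(U)$.
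\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
After a translation, we have
\[
(t_1,\dots,t_7)=(0,1,18,34,50,66,69),\qquad a_1=136\,\xi,\qquad b_1=67\,\eta.
\]
We claim that, in any witness, the root $v$ of each copy of $J$ has poles $2$, $34$ and $66$. Lemma~\ref{lem:exceptional}(a) gives $y_2=34$.

Let $x_1<x_2$ be the poles of $v'$. Each of the two children $u$ of $v'$ has zeros $x_1,x_2$ and one pole $\zeta$, which lies in $t$ by Lemma~\ref{lem:rigid}(a). Moreover,
\begin{equation}\label{eq:ratio}
\frac{\mu_u(x_1)}{\mu_u(x_2)}=\frac{\zeta-x_1}{x_2-\zeta},
\end{equation}
and $\nu_{v'}$ is a positive combination of the two functions $\mu_u$. If $(x_1,x_2)\neq(18,50)$, then Lemma~\ref{lem:exceptional} and its reflection leave two cases.

\vspace{5pt}
\noindent\emph{Case 1: $0<y_1<1$, $y_3=66$ and $(x_1,x_2)=(1,50)$.} Here $\zeta\in\{18,34\}$, so~\eqref{eq:ratio} gives $\nu_{v'}(1)/\nu_{v'}(50)\geq17/32$. Computing the residues of $g_{v'}$ gives instead
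\[
\frac{\nu_{v'}(1)}{\nu_{v'}(50)}=\frac{(1-y_1)\cdot33\cdot65}{(50-y_1)\cdot16\cdot16}<\frac{33\cdot65}{49\cdot256}<\frac12.
\]

\noindent\emph{Case 2: $y_1=1$, $66<y_3<69$ and $(x_1,x_2)=(18,66)$.} Here $\zeta\in\{34,50\}$, so~\eqref{eq:ratio} gives $\nu_{v'}(66)/\nu_{v'}(18)\geq1/2$. However,
\[
\frac{\nu_{v'}(66)}{\nu_{v'}(18)}=\frac{(y_3-66)\cdot65\cdot32}{(y_3-18)\cdot17\cdot16}<\frac{3\cdot65\cdot32}{48\cdot17\cdot16}=\frac{65}{136}<\frac12.
\]

Both cases are impossible, so $(x_1,x_2)=(18,50)$ and $\zeta=34$ for both children. By~\eqref{eq:ratio}, $\nu_{v'}(18)=\nu_{v'}(50)$. This says that $(18-y_1)(y_3-18)=(50-y_1)(y_3-50)$, or $y_1+y_3=68$. As at most one pole is exceptional, $(y_1,y_3)$ is $(2,66)$ or $(1,67)$. The second pair violates the reflected inequality $t_7-y_3<a_2=1$ of Lemma~\ref{lem:exceptional}(b). This proves the claim, so $g_v=g_{t'}/\phi_2$.

Conversely, $J$ has a matrix with this root function and with all shared poles in $t$. Indeed, $E_2$ accepts $s=(2,18,34,50,66)$, and the shared poles of a witness lie in $\{18,34,50\}$. The function $p_{t'}(x)=x(69-x)$ takes the values $134$, $1190$ and $198$ at $2$, $34$ and $66$. So Lemma~\ref{lem:glue} applies with remainder $(p_{t'}-134)\mu_s$, and the pole $2$ is not shared.

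By Lemma~\ref{lem:glue} and~\eqref{eq:muv}, it follows that $N$ accepts $t$ if and only if, for some $w>0$, the function $\rho=p_t-w\phi_2$ is nonnegative on $\{0,18,50,69\}$ and vanishes at exactly two of these points. We show that this holds if and only if $\rho(0)=\rho(69)=0$. Note that $f(1)=-w<0$. If $\rho$ is nonnegative on the four points, then $r_2<1$ in Lemma~\ref{lem:cubic}, so $\rho$ can vanish only at $0$ and $69$. If $\rho$ vanishes at $0$ and $69$, then the third root of $f$ is less than $1$, so $\rho$ is positive at $18$ and $50$.

Since $\phi_2(0)=2$ and $\phi_2(69)=67/68$, a suitable $w$ exists if and only if
\[
67\,a_1(69+b_1)=136\,b_1(69+a_1).
\]
This is $\xi(69+67\eta)=\eta(69+136\xi)$, which simplifies to $\xi=\eta(1+\xi)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof_main}

Theorem~\ref{thm:shift} moves a window in a predictable direction only when we know something about the gaps at its ends. We will store the variables in the gaps near the center of the spectrum, and force the gaps further out to obey a Fibonacci recurrence. All shifts take place while both ends of the window lie in this outer region.

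Fix $n\geq4$ and put $K=5n$. For an increasing sequence $\lambda=(\lambda_{-h},\dots,\lambda_h)$ with $h\geq K$, write
\[
\gamma_i=\lambda_i-\lambda_{i-1},\qquad\gamma_{-i}=\lambda_{1-i}-\lambda_{-i}\qquad(1\leq i\leq h),
\]
and let $\lambda[c,k]=(\lambda_{c-k},\dots,\lambda_{c+k})$. Thus $\lambda[c,k]^{\mathrm R}=\lambda[c+1,k-3]$ and $\lambda[c,k]^{\mathrm L}=\lambda[c-1,k-3]$. We call $\lambda$ \emph{calibrated} if
\begin{align}
\gamma_{-i}&=\gamma_i &&(2\leq i\leq K),\label{eq:C1}\\
\gamma_{i+2}&=\gamma_i+\gamma_{i-2} &&(n\leq i\leq K-4).\label{eq:C2}
\end{align}
These equations impose no restriction on $\gamma_2,\dots,\gamma_{n+1}$.

\begin{prop}\label{prop:address}
The following hold.
\begin{enumerate}
\item[(a)] The sequence $\lambda$ is calibrated if and only if $E_i$ accepts $\lambda[0,i]$ for $2\leq i\leq K$ and $F_1(F_3(V_{i-2}))$ accepts $\lambda[0,i+4]$ for $n\leq i\leq K-4$.
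\item[(b)] Let $U$ be a test of height $k$, and let $k+1\leq c\leq n+1-k$. By padding $U$ and applying operations $F_e$, one obtains a test $U^{[c]}$ of height $K$ with the following property. For every calibrated $\lambda$, the test $U^{[c]}$ accepts $\lambda[0,K]$ if and only if $U$ accepts $\lambda[c,k]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tests}(c), the tests $E_i$ express~\eqref{eq:C1}. Assume that~\eqref{eq:C1} holds. By Theorem~\ref{thm:shift}(1), $F_1(F_3(V_{i-2}))$ accepts $\lambda[0,i+4]$ if and only if $F_3(V_{i-2})$ accepts $\lambda[1,i+1]$ or $\lambda[-1,i+1]$. In the first of these windows,
\[
a_1=b_3=\gamma_i,\qquad a_3=\gamma_{i-2},\qquad b_1=\gamma_{i+2}.
\]
The equation $a_1=b_1+b_3$ is impossible. So, by Theorem~\ref{thm:shift}(3), this window is accepted exactly when $\gamma_{i+2}=\gamma_i+\gamma_{i-2}$. The second window gives the same condition, with the $a$'s and $b$'s exchanged. This proves (a).

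In (b) we have $2\leq c\leq n$. Let $U_c$ be $U$ padded to height $K-3c\geq2n$. Define
\[
U_j=F_2(U_{j+1})\quad(2\leq j<c),\qquad U_1=F_3(U_2),\qquad U^{[c]}=F_1(U_1),
\]
so that $U_j$ has height $K-3j$.

Let $\lambda$ be calibrated, let $1\leq j<c$, and put $i=K-4j$, so that $n+4\leq i\leq K-4$. The window $\lambda[j,K-3j]$ runs from $\lambda_{-i}$ to $\lambda_{i+2j}$, and has
\[
(a_1,a_2,a_3)=(\gamma_i,\gamma_{i-1},\gamma_{i-2}),\qquad
(b_1,b_2,b_3)=(\gamma_{i+2j},\gamma_{i+2j-1},\gamma_{i+2j-2}).
\]
By~\eqref{eq:C2}, $a_1+a_3=\gamma_{i+2}$, and $\gamma_l<\gamma_{l+2}$ for $n\leq l\leq K-4$. If $j=1$, then $b_1=a_1+a_3$. If $j\geq2$, then $a_1+a_3<b_1$, $a_2<b_2$ and $a_1<b_3$, because $i+2j\leq K-2$. In either case, Theorem~\ref{thm:shift} shows that $U_j$ accepts $\lambda[j,K-3j]$ if and only if $U_{j+1}$ accepts $\lambda[j+1,K-3j-3]$. Therefore
\begin{equation}\label{eq:chain}
U_1\text{ accepts }\lambda[1,K-3]\iff U\text{ accepts }\lambda[c,k].
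\end{equation}

The reflected sequence $\bar\lambda_i=-\lambda_{-i}$ is calibrated and has the same gaps $\gamma_2,\dots,\gamma_K$ as $\lambda$. Since $c-k\geq1$, the windows $\bar\lambda[c,k]$ and $\lambda[c,k]$ have the same gaps. Applying~\eqref{eq:chain} to $\bar\lambda$ shows that~\eqref{eq:chain} remains true with $\lambda[-1,K-3]$ on the left. Theorem~\ref{thm:shift}(1) now gives (b).
\end{proof}

We also need a normal form for polynomial systems. A \emph{simple system} has positive real variables $u_0,u_1,\dots$, and consists of the equation $u_0=1$ and of equations of the forms
\[
u_i+u_j=u_l\qquad\text{and}\qquad u_j=\frac{u_i}{1+u_i}.
\]
The next proof obtains products from sums and reciprocals, a device also used by Abrahamsen, Adamaszek and Miltzow~\cite{AAM}.

\begin{lemma}\label{lem:simple}
Given $X$ as in Theorem~\ref{thm:main}, one can construct in polynomial time a simple system whose solution set is rationally equivalent to $X$.
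\end{lemma}

\begin{proof}
For positive $u$ and $v$, we have $v=1/u$ if and only if $\frac u{1+u}+\frac v{1+v}=1$. Together with the identities
\[
\frac1{u+1}+\frac1{u+u^2}=\frac1u,\qquad u^2+v^2+uv+uv=(u+v)^2,
\]
this lets us introduce variables equal to $1/u$, $u^2$ and $uv$ using a bounded number of simple equations. Every auxiliary variable is positive and is uniquely determined as a rational function of $u$ and $v$.

Replace each original variable $x$ by $v-u$, where $u$ and $v$ are new positive variables, and add the polynomial equation $(v-u)^2+1-u=0$. Each real $x$ corresponds to exactly one such pair, namely $(u,v)=(x^2+1,x^2+x+1)$.

Now evaluate each polynomial step by step, representing every intermediate value as a difference of two positive variables. To start, a positive variable $u$, including $u_0$, is written as $(u+u)-u$. Sums, differences and products of such differences require only sums and products of positive variables. Coefficients and powers are obtained by repeated doubling and squaring. After polynomially many steps, each polynomial has the form $A-B$. With a new variable $C$, we express $A-B=0$ by $A+u_0=C$ and $B+u_0=C$, and we express $A-B>0$ by $B+C=A$.

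Each point of $X$ extends uniquely, by rational functions, to a solution of the resulting system. Every solution arises in this way, and the inverse map is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:simple}, we may assume that $X$ is the solution set of a simple system. Using further additive equations, introduce variables equal to $3$, $16$ and $17$, and variables equal to $136u_i$ and $67u_j$ for each equation $u_j=u_i/(1+u_i)$. We denote these variables by $[3]$, $[136u_i]$, and so on.

To each equation other than $u_0=1$, assign a \emph{block} of eight variables and a test of height four:
\[
\begin{array}{lll}
u_i+u_j=u_l: & (u_i,\,u_0,\,u_j,\,u_0,\,u_0,\,u_i,\,u_0,\,u_l), & F_3(V_1);\\[4pt]
u_j=u_i/(1+u_i): & ([136u_i],\,u_0,\,[17],\,[16],\,[16],\,[16],\,[3],\,[67u_j]), & N.
\end{array}
\]
Give the variables arbitrary positive values, let $\theta$ be the value of $u_0$, and read each block as the sequence of gaps of a window. A block of the first kind has $a_1=b_3$. So, by Theorem~\ref{thm:shift}(3), it is accepted exactly when $u_i+u_j=u_l$. If all these equations hold, then Theorem~\ref{thm:nonlinear} applies to the blocks of the second kind after division by $\theta$. Hence all blocks are accepted if and only if the values, divided by $\theta$, solve the system.

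Form a word $\omega$ by concatenating all the blocks and a list of all the variables. Append $u_0$, if necessary, to make its length $\ell$ odd. Let $n=3\ell$ and $K=5n$, and label the positions $2,\dots,n+1$ by the letters of $\omega\omega\omega$. Consider the following conditions on $\lambda$.
\begin{enumerate}
\item[(i)] $\lambda$ is calibrated.
\item[(ii)] $\gamma_i=\gamma_j$ whenever $i$ and $j$ have the same label and $j-i\geq3$ is odd.
\item[(iii)] For each block in the first copy of $\omega$, the window whose gaps occupy its eight positions is accepted by the corresponding test.
\end{enumerate}
Condition (ii) forces all gaps with the same label to be equal. Indeed, it gives $\gamma_i=\gamma_{i+\ell}=\gamma_{i+2\ell}$ for each position $i$ of the first copy. If $i<j$ have the same label in the first copy, then one of $j+\ell$ and $j+2\ell$ is at odd distance from $i$, so $\gamma_i=\gamma_j$. Thus (ii) and (iii) say that $(\gamma_2,\dots,\gamma_{n+1})$ is $\theta$ times the value of $\omega\omega\omega$ at a point of $X$, for some $\theta>0$.

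Each condition in (ii) or (iii) asks that some test accept a window $\lambda[c,k]$ with $1\leq c-k$ and $c+k\leq n+1$. For (ii), the test is $E_k$ with $2k-1=j-i$. By Proposition~\ref{prop:address}, we obtain tests $W_1,\dots,W_b$ of heights at most $K$, with $b=O(n^2)$, such that (i)--(iii) hold if and only if each $W_j$ accepts the window of the appropriate radius centered at $\lambda_0$.

Let $\widetilde W_j$ be $W_j$ padded to height $K+j-1$, and define
\[
T_0=V_K,\qquad T_j=\join{T_{j-1},\,\widetilde W_j,\,L_{K+j}}\quad(1\leq j\leq b).
\]
The tree $T=T_b$ has height $h=K+b$, and its root has three children of height $h-1$. By Lemmas~\ref{lem:tests} and~\ref{lem:top}, $\cR(T)$ is exactly the set of increasing sequences $(\lambda_{-h},\dots,\lambda_h)$ that satisfy (i)--(iii).

Such a sequence is specified by a point of $X$, the real number $\lambda_0$, and the positive numbers
\[
\theta,\quad\gamma_1,\quad\gamma_{-1},\quad\gamma_{K-1},\quad\gamma_K,\quad\text{and}\quad\gamma_i,\ \gamma_{-i}\ \ (K<i\leq h),
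\]
all of which may be chosen freely. The remaining gaps are determined by the labels and by~\eqref{eq:C1} and~\eqref{eq:C2}. The sequence is a polynomial function of these data, and the data are recovered from it as $\lambda_0$, gaps and quotients of gaps. So $\cR(T)$ is rationally equivalent to $X\times\R\times(0,\infty)^{2b+5}$.

No vertex in the construction has more than three children, so the maximum degree is four. Each $\widetilde W_j$ is built from a tree with $O(h)$ vertices by at most $h$ operations, each adding $O(h)$ vertices. Hence $T$ has $O(h^3)$ vertices and is constructed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The tree in Theorem~\ref{thm:main} is diminimal if and only if $X\neq\emptyset$, which proves $\ER$-hardness. For membership in $\ER$, note that $q(T)\leq k$ if and only if there are $M\in\cS(T)$ and real numbers $\lambda_1,\dots,\lambda_k$ with
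\begin{equation}\label{eq:minpoly}
(M-\lambda_1I)\cdots(M-\lambda_kI)=0.
\end{equation}
With new variables for the entries of the partial products, this is an existential formula of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
For (a), describe $X=\{\alpha\}$ by an integer polynomial vanishing at $\alpha$ and two strict inequalities that isolate this root. The tree given by Theorem~\ref{thm:main} is diminimal, and $\alpha$ is a rational function, over $\Q$, of the coordinates of any point of $\cR(T)$.

For (b), let $f(x_1,\dots,x_m)$ be an integer polynomial, and apply Theorem~\ref{thm:main} to the zero set $X$ of $(x_0^2-2)f$. This set is nonempty, so $T$ is diminimal. A matrix with rational eigenvalues has a positive multiple with integer eigenvalues. Therefore $q_{int}(T)=q(T)$ if and only if $\cR(T)$ has a rational point. This holds if and only if $X$ has a rational point, that is, if and only if $f$ has a rational zero.

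Conversely, let $T$ be any tree and let $k\leq|V(T)|$. By Tarski's quantifier elimination, we can compute a quantifier-free description of the set of $(\lambda_1,\dots,\lambda_k)$ for which~\eqref{eq:minpoly} has a solution $M\in\cS(T)$. We have $q_{int}(T)\leq k$ exactly when this set has a rational point. By Lagrange's theorem, a rational number $x$ is positive if and only if $x(z_1^2+z_2^2+z_3^2+z_4^2)=1$ has a rational solution. Conjunctions and disjunctions of equations are expressed by sums of squares and by products. So the question reduces to Hilbert's tenth problem over $\Q$.
\end{proof}

\begin{remark}
Our trees also have pathwidth at most five. Say that a rooted tree has \emph{rank} at most $j$ if deleting some path that starts at the root leaves only subtrees of rank at most $j-1$, where only the empty tree has rank $0$. Pathwidth is at most rank, by induction. The trees $V_k$ and $V_k^+$ have rank at most two, $E_k$ and $J$ at most three, and $N$ at most four. Padding and the operations $F_e$ preserve the property of having rank at most four, since the deleted path may be continued into $U$. Deleting a path through the roots of $T_b,\dots,T_0$ shows that $T$ has rank at most five.
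\end{remark}

\section{Example}\label{sec:example}

We close with a concrete tree for which $q$ and $q_{int}$ differ. Consider the simple system
\[
u_0=1,\qquad u_2=\frac{u_1}{1+u_1},\qquad u_1+u_2=u_0.
\]
Eliminating $u_2$ gives $u_1^2+u_1=1$, so its only positive solution has $u_1=(\sqrt5-1)/2$. Let $T$ be the tree built from this system in the proof of Theorem~\ref{thm:main}. The system is solvable, so $T$ is diminimal. In every matrix in $\cS(T)$ with $\diam(T)+1$ distinct eigenvalues, a gap labeled $u_0$ is $(1+\sqrt5)/2$ times a gap labeled $u_1$. The eigenvalues therefore cannot all be integers, and
\[
q_{int}(T)>q(T)=\diam(T)+1.
\]

All our arguments rely on having exactly $\diam(T)+1$ distinct eigenvalues. They do not show how large $q_{int}(T)-q(T)$ can be, or whether $q(T)$ is hard to approximate. We also do not know whether Theorem~\ref{thm:hard} holds for trees of maximum degree three.

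\end{document}
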